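\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\n{{\bf n}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\LARGE\bf No strong solution for the Langevin process\\[2mm]
reflected at a completely inelastic boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\noindent{\bf Summary. }{\small Bertoin proved that the second order SDE for a Langevin particle with completely inelastic impacts has a unique weak solution. He asked whether this solution is strong and whether pathwise uniqueness holds. We show that both answers are negative. In fact, given the whole driving Brownian motion, the position of the particle at any positive time has a law without atoms.}
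\vskip 3mm
\noindent{\bf A.M.S. Classification.} {\tt Primary 60 H 10, 60 J 55. Secondary 34 A 12}

\section{Introduction}
A particle moves on the half-line under a white noise force, and loses all its speed each time it meets the wall at $0$. If it starts from rest at the wall, its position $X$ and its c\`adl\`ag velocity $V$ satisfy
\begin{equation}\label{con}
X_t=\int_0^tV_s\,\d s\geq0\,,\qquad X_t=0\ \Rightarrow\ V_t=0\,,
\end{equation}
\begin{equation}\label{sde}
V_t=B_t+A_t\,,\qquad A_t=-\sum_{0<s\leq t}V_{s-}{\bf 1}_{\{X_s=0\}}\,.
\end{equation}
A {\it solution} consists of a Brownian motion $B$ in some filtration and an adapted process $Z=(X,V)$ for which these equations hold. When $B$ is replaced by a smooth deterministic function, there may be several solutions, as Bressan \cite{Br} discovered. For white noise, Bertoin \cite{Be1,Be2} obtained the following.

\begin{theorem}[Bertoin]\label{T1}
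Equations \eqref{con} and \eqref{sde} have a solution, and the law of $(X,B)$ is unique.
\end{theorem}

Jacob \cite{Ja1,Ja2} later proved weak existence and uniqueness for partially elastic walls. At the end of \cite{Be2}, Bertoin asks whether pathwise uniqueness holds for \eqref{con} and \eqref{sde}, and whether $X$ is adapted to the filtration of $B$. To our knowledge these questions have remained open. Our main result answers them.

\begin{theorem}\label{T2}
{\rm (i)} A solution $X$ is never a measurable function of $B$. Thus \eqref{con} and \eqref{sde} have no strong solution, and pathwise uniqueness fails.

\noindent{\rm (ii)} Let $X$ and $X'$ be two solutions driven by $B$ which are conditionally independent given $B$. Then $\P(X_t=X'_t)=0$ for every $t>0$. Equivalently, the conditional law of $X_t$ given $(B_s)_{s\geq0}$ is almost surely non-atomic.
\end{theorem}

The mechanism is the following. Two nearby particles pushed by the same noise reach the wall at slightly different times. When the second one stops, the first has already taken off again, so a delay is turned into a difference of velocities. The impacts may amplify this difference or damp it, and we have to show that amplification prevails. For this we exhibit an explicit function of the discrepancy between the particles which scales like the local time at the wall, and whose mean increases at a rate comparable to that local time. Small perturbations inserted at the common zeros of the particles then add up to an effect which does not vanish with their size. This cannot happen for a strong solution.

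Section 2 collects facts on excursions. The estimates for two particles are proved in Section 3, and Theorem \ref{T2} is deduced in Section 4. The last section discusses related work and open questions.

\medskip
\noindent{\bf Nota Bene.} A few explicit constants have to be compared. Their decimal values are rounded in the safe direction, and no simulation is involved. The letter $C$ denotes a finite constant which may change from line to line.

\section{Excursions and a harmonic function}
Theorem \ref{T1}, applied under conditional probabilities, shows that any solution starts afresh, independently of the past of the filtration, at a stopping time where $X$ vanishes. Since $A$ is non-decreasing and equals $-B$ on the zero set of $X$, we have $|V_t|\leq2\sup_{s\leq t}|B_s|$. The zero set is closed and Lebesgue-null. The law of the solution is invariant under the scaling $(t,x,v)\mapsto(\lambda^2t,\lambda^3x,\lambda v)$. We say that $F$ has {\it degree} $1/2$ if $F(\lambda^3x,\lambda v)=\lambda^{1/2}F(x,v)$.

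Let $L$ be the local time of $Z$ at $0=(0,0)$, and $\n$ the excursion measure. We write $e_t=(x_t,v_t)$ for the generic excursion, $\zeta$ for its lifetime and $w=-v_{\zeta-}$ for its impact speed. Under $\n$, $e$ is strongly Markovian and moves as a free particle killed at the wall. With a suitable normalization of $L$,
\begin{equation}\label{law}
\n(\zeta\in\d t,\,w\in\d r)=\frac{2^{1/4}}{\Gamma(5/4)}\,r^{3/2}t^{-5/2}\e^{-2r^2/t}\,\d t\,\d r\,.
\end{equation}
See \cite{Be1,Ja0}; up to a constant, \eqref{law} is the limit as $b\to0$ of $b^{-1/2}$ times McKean's law \cite{McK} for a free particle started from $(0,b)$. It follows that
$$\n(\zeta>t)=t^{-1/4},\qquad \n(w>r)=\gamma r^{-1/2},\qquad \gamma:=\frac{\Gamma(3/2)}{2^{1/4}\Gamma(5/4)}=0.82217\ldots$$
Moreover $\xi:=\zeta/w^2$ is independent of $w$, and $2/\xi$ has the gamma law with parameter $3/2$. In the local time scale, time and $A$ are stable subordinators with indices $1/4$ and $1/2$. Their potentials give, for $F\geq0$,
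\begin{equation}\label{pot}
\E L_t=\frac{2\sqrt2}{\pi}\,t^{1/4}\,,\qquad \E\int_0^\infty F(A_t)\,\d L_t=\frac2{\pi\gamma}\int_0^\infty F(r^2)\,\d r\,.
\end{equation}

Next, let $T$ be the first positive time at which a free particle started from $z=(x,v)$ is at the wall. Groeneboom, Jongbloed and Wellner \cite{GJW} computed
$$H(z):=\lim_{t\to\infty}t^{1/4}\,\P_z(T>t)\,.$$
We use the formulas and derivative bounds as given in \cite[Sections 1 and 2]{DW}. Set $H(0,v)=0$ for $v\leq0$. Then $H$ is continuous, non-decreasing in both variables and of degree $1/2$. It solves $v\partial_xH+\frac12\partial_v^2H=0$, and satisfies $\partial_xH\leq Cx^{-5/6}$ and $\partial_vH\leq C|v|^{-1/2}$. Hence
\begin{equation}\label{hol}
0\leq H(x+a,v+b)-H(x,v)\leq C(a^{1/6}+b^{1/2})\,,\qquad a,b\geq0\,,
\end{equation}
and $H$ of a free particle stopped at $T$ is a martingale. Monotonicity and scaling also give
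\begin{equation}\label{tail}
\P_z(T>t)\leq C(x^{1/6}+|v|^{1/2})\,t^{-1/4}.
\end{equation}

We shall need the function $h(y):=H(1,-y)$, $y\geq0$. It is convex, because $\partial_v^2H=-2v\partial_xH$. With $\varkappa=3\Gamma(1/4)2^{-3/4}\pi^{-3/2}$, $\eta=2y^3/9$ and Tricomi's function ${\rm U}$,
\begin{equation}\label{h}
h(y)=\tfrac{\varkappa}6\,(\tfrac29)^{1/6}\,y\,\e^{-\eta}\,{\rm U}(\tfrac76,\tfrac43,\eta)\leq\tfrac34\varkappa\,y^{-5/2}\e^{-\eta}\,,
\end{equation}
where we used ${\rm U}(\frac76,\frac43,\eta)\leq\eta^{-7/6}$. The expansion $h(y)=\sum c_ky^k$ has coefficients
\begin{gather*}
c_0=\varkappa(\tfrac92)^{1/6}\frac{\Gamma(1/3)}{\Gamma(1/6)}=0.7182\ldots,\qquad
c_1=-\varkappa(\tfrac29)^{1/6}\frac{\Gamma(2/3)}{2\Gamma(5/6)}=-0.5421\ldots,\\
c_2=0\,,\qquad c_{k+3}=\frac{1-2k}{3(k+2)(k+3)}\,c_k\,.
\end{gather*}

\begin{lemma}\label{L1}
We have $\n[H(e_t);\zeta>t]=1$ for all $t>0$, and $H(Z)-L$ is a martingale.
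\end{lemma}
\proof The Markov property gives $(t+s)^{-1/4}=\n[\P_{e_t}(T>s);\zeta>t]$. Multiply by $s^{1/4}$ and let $s\to\infty$. Dominated convergence applies by \eqref{tail}: indeed $\n[x_t^{1/6}+|v_t|^{1/2};\zeta>t]$ does not depend on $t$ by scaling, and it is finite since $Z_1$ has finite moments. This proves the first claim. The compensation formula now yields $\E_zH(Z_t)=H(z)+\E_zL_t$ for any starting point $z$, whence the second. \QED

Finally we recall the construction in \cite[Section 2]{Be2}. Let $Y$ be a free Langevin process started from rest, and $I$ its running infimum. If we erase from $(Y-I,\dot Y)$ the intervals on which $Y=I$, we get a solution in the time-changed filtration. Let $\Lambda$ be its local time, read in the original clock. Then the excursions of $Y$ above $I$ have compensator $\d\Lambda\otimes\n$, and
\begin{equation}\label{inf}
H(Y-I,\dot Y)-\Lambda\quad\hbox{is a martingale.}
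\end{equation}

\section{Two particles driven by the same noise}
Let $Z$ be a solution. Let $\tilde Z$ be a free particle driven by the same $B$ and started from $z=(x,v)$, where $x>0$ or $x=0<v$, and let $T$ be the time at which it hits the wall. The difference $\Delta=(D,U):=\tilde Z-Z$ is
$$U_t=v-A_t\,,\qquad D_t=x+vt-\int_0^tA_s\,\d s\,.$$
Thus $D$ is concave. It is positive up to a {\it crossing time} $\tau\leq T$ and negative afterwards. Since $X$ cannot vanish on $]\tau,T[$, we have $L_T=L_\tau$. Define
\begin{align*}
G(x,v)&:={\bf 1}_{\{v<0\}}\min\big\{0.85\,(x/|v|)^{1/4},\ 0.46\,|v|^{1/2}\big\}\,,&\varphi&:=H+G\,,\\
K(x,v)&:={\bf 1}_{\{v<0\}}\min\big\{1,\ \big(|v|^{3/2}x^{-1/2}/u_0\big)^{1/4}\big\}\,,&u_0&:=0.3\,,
\end{align*}
and
$$N(z):=\E L_T\,,\qquad f(z):=\E\int_0^TK(\Delta_t)\,\d L_t\leq N(z)\,,$$
with $N(0)=f(0)=0$. The functions $G$, $\varphi$, $N$ and $f$ have degree $1/2$, while $K$ is scale invariant. Note that $G$ is non-decreasing in $x$.

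\begin{proposition}\label{P1}
Let $z=(x,v)$ with $x>0>v$, and set $S:=\inf\{t:x_t+x+vt\leq0\}$ under $\n$. Then
$$\n[\varphi(e_S);\,S<\zeta]\geq K(z)\,.$$
\end{proposition}

\begin{proposition}\label{P2}
With $\delta=10^{-4}$, we have $f\geq\varphi+\delta N$. Further, $N(x,v)\leq C(x^{1/6}+v_+^{1/2})$.
\end{proposition}

By the compensation formula, these statements give $\E\varphi(Z_T)\geq\varphi(z)+\delta N(z)$. This is the gain announced in the Introduction.

\subsection{After a crossing}
We first prepare two lemmas. Let $W$ be a Brownian motion started from $r>0$ and killed at $0$. For $\ell>0$, let $q_\ell(r,\cdot)$ be the sub-probability law of $W$ at the time when $\int_0^{\cdot}W_s\,\d s$ reaches $\ell$. It describes the final speed of a particle which falls a distance $\ell$ without turning back.

\begin{lemma}\label{L2}
For every measurable $F\geq0$,
$$\n\Big[\int q_\ell(w,\d r)F(\zeta,r)\Big]\geq\n\big[F\big(\zeta,(w^3-6\ell)^{1/3}\big);\,w^3>6\ell\big]\,.$$
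\end{lemma}
\proof In the clock $\int W$, the process $W$ is a killed diffusion with generator $\frac1{2r}\partial_r^2$. So $q_\ell$ is symmetric with respect to $r\,\d r$. In the same clock $\frac49W^3$ is a killed squared Bessel process of dimension $4/3$, so its supremum on $[0,\ell]$ has all moments. We may therefore stop the martingales $W$ and $W^4-6W\int W$. This shows that $(s/r)\,q_\ell(r,\d s)$ is a probability measure under which $s^3$ has mean $\bar r^3:=r^3+6\ell$.

Fix $t>0$. By symmetry, $q_\ell$ maps the measure $s^{3/2}\e^{-2s^2/t}\d s$ to the measure with density
$$r^2\int\frac sr\,q_\ell(r,\d s)\,s^{-1/2}\e^{-2s^2/t}\ \geq\ r^2\,\bar r^{-1/2}\e^{-2\bar r^2/t}\,.$$
Here we used Jensen's inequality, as $s^{-1/2}\e^{-2s^2/t}$ is a log-convex function of $s^3$. Since $r^2\d r=\bar r^2\d\bar r$, the claim follows from \eqref{law}. \QED

For $u>0$, set
$$J(u):=\n\Big[\min\Big\{0.85\Big(\frac{u(\zeta-1)_+}{w}\Big)^{1/4},\ 0.46\big((w^3-6u)^{1/3}-u\big)_+^{1/2}\Big\}\Big]\,.$$

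\begin{lemma}\label{L3}
We have $J(u)\geq\min\{1,(u/u_0)^{1/4}\}$ for all $u>0$, and $\n[G(\zeta,1-w)]\geq1.01$.
\end{lemma}
\proof Plainly $u^{-1/4}J(u)$ is non-increasing. By scaling,
$$J(u)=\n\Big[\min\Big\{0.85\big((\zeta-u^{-2})_+/w\big)^{1/4},\ 0.46\big((w^3-6u^{-2})^{1/3}-1\big)_+^{1/2}\Big\}\Big]\,.$$
So $J$ is non-decreasing and bounded by $\n[G(\zeta,1-w)]$. It remains to prove that $J(u)\geq1.01$ for $u=u_0$.

Let $w_0:=(6u+u^3)^{1/3}=1.2224\ldots$ and $\alpha:=u/w_0=0.2454\ldots$, and put
$$\chi(s):=\alpha\sqrt{(1-s)_+}+(1-\alpha)\sqrt{(1-s^3)_+}\,.$$
For $s=w_0/w\leq1$, the concavity of the square and cube roots gives
$$\chi(s)^2\leq1-\alpha s-(1-\alpha)s^3\leq\big(1-(1-\alpha^3)s^3\big)^{1/3}-\alpha s=\frac{(w^3-6u)^{1/3}-u}{w}\,.$$
We also have $\chi(s)^2\leq\sqrt{1-s^2}$. For $s\leq0.9$ this follows from $\alpha s+(1-\alpha)s^3\geq0.86s^2$, and for $s\geq0.9$ from $1-s^3\leq\sqrt{1-s}$.

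Write $\zeta=\xi w^2$, and set $\lambda:=\max\{1,\xi^{-1/2}/w_0\}$ and $w_1:=(0.85/0.46)^4u\xi$. The last bound gives $(1-1/\zeta)_+^{1/4}\geq\chi(\lambda w_0/w)$. As $\chi$ is non-increasing, we obtain
$$J(u)\geq0.23\,\gamma\ \E\int_0^\infty\chi(\lambda w_0/w)\min\{1,(w_1/w)^{1/4}\}\,\frac{\d w}w\,.$$
Let $\Theta$ be independent of $\xi$ with $\P(\Theta\leq r)=\chi(1/r)$. For every $a>0$,
$$\int_a^\infty\min\{1,(w_1/w)^{1/4}\}\,\frac{\d w}w\geq4+\log(w_1/a)\,.$$
Taking $a=\lambda w_0\Theta$, we get
$$J(u)\geq0.23\,\gamma\,\big(4+\E\log w_1-\log w_0-\E\log\Theta-\E\log\lambda\big)\,.$$
Now $\E\log\xi=\log2-\Gamma'(3/2)/\Gamma(3/2)>0.6566$, so $\E\log w_1>1.908$. Next $\log w_0<0.201$, and
$$\E\log\Theta=(2-2\log2)\Big(\alpha+\frac{1-\alpha}3\Big)<0.305\,.$$
Finally, $\log_+r\leq r^3/(3\e)$ and $\E\xi^{-3}=105/64$ give $\E\log\lambda\leq\E\xi^{-3}/(6\e w_0^6)<0.031$. Thus $J(u)>0.189\times5.371>1.01$. \QED

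\noindent{\bf Proof of Proposition \ref{P1}:}\hskip10pt
By scaling we may take $z=(u,-u)$, so that $K(z)=\min\{1,(u/u_0)^{1/4}\}$. Put
$$Y_t:=x_t-u(t-1)\,,\qquad\dot Y_t=v_t-u\,,\qquad I_t:=\inf_{s\leq t}Y_s\,.$$
Then $S$ is the first zero of $Y$, and $\{S<\zeta\}=\{\zeta>1\}$ has measure $1$. Let
$$a:=\n[H(Y_1,\dot Y_1);\zeta>1]\,,$$
which lies in $[0,1]$ by Lemma \ref{L1}. On $[1,S]$, the martingale $H(e)-H(Y,\dot Y)$ is dominated by $C((u\zeta)^{1/6}+u^{1/2})$ thanks to \eqref{hol}, and this bound is integrable on $\{\zeta>1\}$. As $H(Y_S,\dot Y_S)=0$, we get
\begin{equation}\label{one}
\n[H(e_S);\zeta>1]=1-a\,.
\end{equation}

We next estimate the contribution of $G$. Let $R:=\zeta\wedge S$, and note that $0<I_t\leq u$ for $t<R$. We have $Y=I$ until $v_t$ first reaches $u$, an event of finite $\n$-measure. From then on, up to an additive constant, $Y$ is a free Langevin process started from rest. So the local time $\Lambda$ of $Y-I$ is defined and \eqref{inf} applies. We claim that
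\begin{equation}\label{two}
\n[\Lambda_R]=a\,.
\end{equation}
If $\zeta\leq1$, then $Y$ is at its infimum at time $\zeta$, with negative velocity. Hence \eqref{inf} gives
$$\n[\Lambda_{1\wedge\zeta}]=\n[H(Y_1-I_1,\dot Y_1);\zeta>1]\,.$$
On $[1,S]$, the process $H(Y,\dot Y)-H(Y-I,\dot Y)+\Lambda$ is a martingale. The difference of its first two terms is bounded by \eqref{hol} and vanishes at $S$. Therefore
$$\n[\Lambda_S-\Lambda_1;\zeta>1]=a-\n[H(Y_1-I_1,\dot Y_1);\zeta>1]\,,$$
and adding the two identities proves \eqref{two}.

Consider an excursion of $Y$ above $I$ which starts at a time $g<R$, at level $\ell=I_g\in\,]0,u]$. During this excursion $Y_t\geq\ell$ and $x_t\geq x_g+u(t-g)>0$, so it ends before $R$. Call it {\it final} if its duration $\zeta'$ exceeds $1$ and if afterwards $\dot Y$ stays negative until $Y$ reaches $0$. At most one excursion is final. If there is one, then $\zeta'\leq S<\zeta$ and
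$$G(e_S)\geq G\big(u(\zeta'-1),\,u-|\dot Y_S|\big)\,.$$
We apply the strong Markov property at the end of the excursion, then the compensation formula, then Lemma \ref{L2}. Since $(w^3-6u)^{1/3}\leq(w^3-6\ell)^{1/3}\leq w$, this gives
$$\n[G(e_S);\zeta>1]\geq\n[\Lambda_R]\,J(u)=aJ(u)\,.$$
Together with \eqref{one} and Lemma \ref{L3}, we conclude that
$$\n[\varphi(e_S);\zeta>1]\geq1-a+aJ(u)\geq K(z)\,.$$
\QED

\subsection{Before a crossing}
We now prove Proposition \ref{P2}, distinguishing according to the sign of $v$.

\medskip
\noindent{\bf Proof for $v\leq0$:}\hskip10pt
By scaling, take $z=(1,-y)$ with $y\geq0$. Again by scaling, under the measure $\P(\d\omega)\,\d L_t$ the variable $\beta:=t^{-3/2}\int_0^tA_s\,\d s$ has a law which does not depend on $t$. Write $\int_0^tA_s\,\d s$ as a sum over the impacts before $t$. The compensation formula gives
$$\E\int_0^\infty\e^{-t}\Big(\int_0^tA_s\,\d s\Big)\d L_t=\E\Big[\int_0^\infty\e^{-t}\d L_t\Big]\ \n[w\e^{-\zeta}]\ \E\Big[\int_0^\infty t\e^{-t}\d L_t\Big]\,.$$
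Since $\n[w\e^{-\zeta}]=\Gamma(7/4)/\sqrt2$ by \eqref{law}, we deduce from \eqref{pot} that
$$\E\beta=\frac{\Gamma(1/4)^2}{8\pi}<0.5231\,.$$

Let $p(y,\beta)$ be the positive root of $yp^4+\beta p^6=1$. The condition $t<\tau$ reads $t^{1/4}<p(y,\beta)$, so $N(z)=\frac{2\sqrt2}\pi\E\,p(y,\beta)$. Both $\beta=p^{-6}-yp^{-2}$ and $y=p^{-4}-\beta p^2$ are convex decreasing functions of $p$ where they are non-negative. Hence $p$ is convex and decreasing in each variable, and by Jensen's inequality
\begin{equation}\label{N}
(1-\delta)N(z)\geq Q(y):=0.9\,p(y,0.5231)\,.
\end{equation}

Next, set $y_0:=u_0^{2/3}<0.45$ and $s:=\min\{1,y/y_0\}$. Since $D_t\leq1$ and $|U_t|=y+A_t$, we have $K(\Delta_t)\geq\min\{1,((y+A_t)/y_0)^{3/8}\}$ for $0<t<\tau$. By \eqref{pot} and concavity,
\begin{align}
N(z)-f(z)&\leq\frac2{\pi\gamma}\sqrt{y_0(1-s)}\int_0^1\Big(1-\big(s+(1-s)r^2\big)^{3/8}\Big)\d r\nonumber\\
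&\leq\frac{6\sqrt{y_0}}{7\pi\gamma}\,(1-s)^{3/2}\leq0.2222\,(1-y/0.45)_+^{3/2}\,.\label{dip}
\end{align}
Introduce the convex function $g(y):=h(y)+0.2222\,(1-y/0.45)_+^{3/2}$. In view of \eqref{N} and \eqref{dip}, it suffices to check that
\begin{equation}\label{last}
Q(y)-g(y)\geq\min\{0.85\,y^{-1/4},\ 0.46\sqrt y\}\,.
\end{equation}

The tangents to $Q$ at $y=0$ and at the point where $p=0.79$ give
$$Q(y)\geq1.0026-0.2574\,y\qquad\hbox{and}\qquad Q(y)\geq0.8568-0.0651\,y\,.$$
The power series of $h$, and the bound \eqref{h} for the last value, give
$$g(0)<0.9405,\quad g(0.15)<0.7581,\quad g(1)<0.2282,\quad g(2.25)<0.0092\,.$$
Use the first tangent on $[0,1]$ and the second on $[1,2.25]$. A tangent minus $g$ is concave, so comparing values at the endpoints yields
$$Q(y)-g(y)\geq\begin{cases}0.062+0.95\,y&\hbox{on }[0,0.15],\\ 0.15+0.36\,y&\hbox{on }[0.15,1],\\ 0.34+0.16\,y&\hbox{on }[1,2.25].\end{cases}$$
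Each of these functions $a+by$ has $2\sqrt{ab}>0.46$, which proves \eqref{last} on $[0,2.25]$.

For $y\geq2.25$, note that $y^{1/4}Q(y)$ increases, because $yp^4=1-\beta p^6$, whereas $y^{1/4}$ times the bound in \eqref{h} decreases. Thus $y^{1/4}(Q(y)-g(y))\geq2.25^{1/4}\times0.70>0.85$. \QED

\noindent{\bf Proof for $v>0$:}\hskip10pt
Let $\sigma:=\inf\{t:A_t>v\}$. Almost surely $A$ jumps over $v$ at time $\sigma$, and we have $Z_\sigma=0$, $U_\sigma<0$ and $\sigma<T$. By the strong Markov property,
$$f(z)=\E f(\Delta_\sigma)\,,\qquad N(z)=\E L_\sigma+\E N(\Delta_\sigma)\,.$$
On $[0,\sigma]$, the continuous process $H(\tilde Z)-H(Z)$ lies between $0$ and $C((x+vT)^{1/6}+v^{1/2})$, which is integrable by \eqref{tail}. So Lemma \ref{L1} gives
$$H(z)=\E H(\Delta_\sigma)+\E L_\sigma\,.$$
By the compensation formula, the monotonicity of $G$, scaling and Lemma \ref{L3},
$$\E G(\Delta_\sigma)=\E\int_0^\sigma\n[G(D_t+U_t\zeta,U_t-w)]\,\d L_t\geq\n[G(\zeta,1-w)]\ \E L_\sigma\geq1.01\,\E L_\sigma\,.$$
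Applying the first case at $\Delta_\sigma$, we obtain
$$f(z)\geq H(z)+0.01\,\E L_\sigma+\delta\,\E N(\Delta_\sigma)\geq\varphi(z)+\delta N(z)\,.$$

It remains to bound $N$. This function has degree $1/2$ and is non-decreasing in both variables, so we only need $N(1,1)<\infty$. Take $\sigma=\inf\{t:A_t>1\}$. From $(1,0)$ we have $\tau\leq\sigma+1$, whence $N(1,0)\leq\E L_\sigma+\E L_1<\infty$. Then $N(1,1)\leq\E L_\sigma+N(1,0)\,\E_{(1,1)}(1+T)^{1/6}<\infty$. \QED

\section{Absence of a strong solution}
We write $\theta_tB:=B_{t+\cdot}-B_t$. We shall use twice the following consequence of Lusin's theorem. If Brownian motions $B^n$ converge to $B$ in probability, locally uniformly, then $F(B^n)\to F(B)$ in probability for every Borel functional $F$.

\subsection{Perturbing a solution at common zeros}
\noindent{\bf Proof of Theorem \ref{T2}(i):}\hskip10pt
Suppose that $Z=\Phi(B)$ for a measurable map $\Phi$. By Theorem \ref{T1}, every solution is then the image by $\Phi$ of its driving noise. Further, $Z$ is adapted to $B$, since $(Z_s,B_s)_{s\leq t}$ is independent of $\theta_tB$.

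Fix $\varepsilon\in\,]0,1[$ and define a second particle $Z'=(X',V')$ as follows. Set $\rho_1=0$. During the {\it pause} $[\rho_j,r_j]$, where $r_j:=\rho_j+\varepsilon$, we keep $Z'=0$. After $r_j$, $Z'$ follows $\Phi(\theta_{r_j}B)$, up to the first time $\rho_{j+1}$ at which $X$ and $X'$ both vanish.

\medskip
{\it The particles are close.} The pauses lie within distance $\varepsilon$ of the zero set of $X$. Their total length $\pi_t$ before time $t$ therefore tends to $0$ with $\varepsilon$. Erasing the pauses from $B$ and $Z'$ produces a Brownian motion $\hat B$ and a solution $\hat Z$ driven by $\hat B$, so $\hat Z=\Phi(\hat B)$. The stochastic integral of the indicator of the pauses with respect to $B$ tends to $0$. Hence $\hat B\to B$, and then $\hat Z_1\to Z_1$, in probability. Now $Z'_1=\hat Z_{1-\pi_1}$, and $\hat Z$ has the law of $Z$, which is a.s.\ continuous at time $1$. In view of the bound on the velocity in Section 2,
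\begin{equation}\label{close}
(D,U):=Z_1-Z'_1\longrightarrow0\quad\hbox{in every $L^p$, as }\varepsilon\to0\,.
\end{equation}

Let $d$ be the first time $t\geq1$ at which $X$ or $X'$ vanishes, and $d_0\geq d$ the first time $t\geq1$ at which $X$ vanishes. Whenever one particle is in the state $0$, write $z_t$ for the state of the other. Both particles move freely on $[1,d[$. So the position in $z_d$ is at most $|D|+|U|d_0$, and the velocity is at most $|U|$. Since $\E d_0^{1/5}<\infty$ by \eqref{tail}, Proposition \ref{P2}, H\"older's inequality and \eqref{close} give
\begin{equation}\label{small}
\E N(z_d)\longrightarrow0\quad\hbox{as }\varepsilon\to0\,.
\end{equation}

{\it The discrepancy accumulates.} We cut $[r_j,\rho_{j+1}[$ into {\it stages}. A stage starts with one particle in the state $0$ and the other away from the wall, and ends when the latter hits the wall. The first stage starts at $r_j$. Each stage is followed by another with the roles exchanged, unless both particles are at the wall. If stages accumulate at a finite time, then both positions vanish there. So the stages cover the complement of the pauses. Given its initial state $z_t$, a stage is distributed as the pair studied in Section 3.

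Let $\mathcal T$ be the set of starting times of stages which are $\leq1$, and let $\mathcal T'\subset\mathcal T$ consist of those which are not of the form $r_j$. Let $\mu$ be the sum of the local time measures of the two particles, restricted to the stages. Then $\E\mu([0,1])\leq2\E L_1<\infty$. The strong Markov property at the beginning of each stage gives
\begin{equation}\label{s1}
\E\sum_{t\in\mathcal T}N(z_t)\geq\E\mu([0,1])\,,\qquad
\E\sum_{t\in\mathcal T}f(z_t)\leq\E\int_0^1K(z_t)\,\mu(\d t)+\E N(z_d)\,.
\end{equation}
The last term bounds the contribution after time $1$ of the stage then in progress, by the strong Markov property at $d$.

Suppose that, within a stage, an excursion $e$ begins at a time $t\leq1$ at which $z_t$ has negative velocity. With the notation of Proposition \ref{P1} for $z=z_t$, if $S<\zeta$, then a new stage starts at time $t+S$ from the state $e_S$. Either $t+S\in\mathcal T'$ or $t+S=d$, and distinct excursions produce distinct stages. So the compensation formula and Proposition \ref{P1} give
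\begin{equation}\label{s2}
\E\int_0^1K(z_t)\,\mu(\d t)\leq\E\sum_{t\in\mathcal T'}\varphi(z_t)+\E\varphi(z_d)\,.
\end{equation}
We combine \eqref{s1} and \eqref{s2} with $\varphi+\delta N\leq f\leq N$. The sum over $\mathcal T'$ has finite mean by \eqref{s1}, so it can be cancelled, and we are left with
$$\E\sum_{r_j\leq1}\varphi(Z_{r_j})+\delta\,\E\mu([0,1])\leq2\,\E N(z_d)\,.$$
Since $\varphi\geq H$, Lemma \ref{L1} shows that the first term is at least $\E\sum_{r_j\leq1}(L_{r_j}-L_{\rho_j})$. Every time in $[0,1-\varepsilon]$ belongs either to a stage or to a pause which ends by time $1$. Hence
$$\delta\,\E L_{1-\varepsilon}\leq2\,\E N(z_d)\,,$$
which contradicts \eqref{small}. Thus $X$ is not a function of $B$.

Finally, let $X$ and $X'$ be conditionally independent copies given $B$. As in the Yamada--Watanabe construction \cite[Chapter IX]{RY}, $B$ is a Brownian motion in the filtration generated by the triple, and both $X$ and $X'$ are solutions. If they were a.s.\ equal, the conditional law of $X$ given $B$ would be a point mass, which we have just excluded. So pathwise uniqueness fails. \QED

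\subsection{Conditionally independent solutions}
We keep the triple $(B,X,X')$ just introduced, with its usual filtration.

\begin{lemma}\label{L4}
Let $S$ be a finite stopping time. On $\{X_S=X'_S=0\}$, the triple shifted by $S$ is independent of the past and has the law of $(B,X,X')$.
\end{lemma}
\proof Let $\Pi_z(B,\cdot)$ be the conditional law given $B$ of the position of a reflected particle started from $z$. It consists of the free motion up to $T$, followed by a path with law $\Pi_0(\theta_TB,\cdot)$. By uniqueness in law, given $B$ and $(Z_s)_{s\leq t}$, the future of $X$ has law $\Pi_{Z_t}(\theta_tB,\cdot)$. Hence the triple shifted by $t$ has conditional law $M_{Z_t,Z'_t}$ given the past, where
$$M_{z,z'}:=\P(\d B)\ \Pi_z(B,\cdot)\otimes\Pi_{z'}(B,\cdot)\,.$$
This extends to stopping times with countably many values.

As $z\to0$, we have $T\to0$ and $\theta_TB\to B$ in probability, and $\theta_TB$ is a Brownian motion. By Lusin's theorem, $\Pi_z(B,F)\to\Pi_0(B,F)$ in probability for every bounded continuous functional $F$. Thus $M_{z,z'}$ converges weakly to $M_{0,0}$ as $z,z'\to0$. It remains to approximate $S$ from above by dyadic stopping times and to use the right-continuity of $Z$ and $Z'$. \QED

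\noindent{\bf Proof of Theorem \ref{T2}(ii):}\hskip10pt
Let $L^{-1}$ be the inverse local time of $X$, and $\mathcal C:=\{a>0:X'(L^{-1}_a)=0\}$. By scaling, $p:=\P(a\in\mathcal C)$ does not depend on $a$. By Lemma \ref{L4}, for every $b>0$,
$$p^2=\E\int_0^1{\bf 1}_{\mathcal C}(a){\bf 1}_{\mathcal C}(a+b)\,\d a\,.$$
Translations are continuous in $L^1$, so the right-hand side tends to $p$ as $b\to0$. Hence $p\in\{0,1\}$.

If $p=1$, then $X'$ vanishes on a dense subset of the zero set of $X$. By symmetry the two zero sets coincide. Both particles then follow the same free motion on each excursion interval, so $X=X'$, contrary to part (i).

Thus $p=0$, and by the compensation formula no excursion of $X$ begins at a zero of $X'$. If $Z_t=Z'_t$ and $X_t>0$, the particles agree back to the last time at which one of them was at the wall. That time is then a common zero which begins an excursion of $X$. Therefore $\P(Z_t=Z'_t)=0$.

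Finally, $X-X'$ is absolutely continuous, so its derivative $V-V'$ vanishes almost everywhere on $\{t:X_t=X'_t\}$. By Fubini's theorem, $\P(X_t=X'_t)=0$ for almost every $t$, and hence for every $t>0$ by scaling. This probability is the expected sum of the squared masses of the atoms of the conditional law of $X_t$. \QED

\section{Some comments and questions}
Theorem \ref{T2} has a deterministic consequence. For almost every Brownian path $B$, equations \eqref{con} and \eqref{sde} have uncountably many solutions with distinct positions at time $1$. Bertoin \cite{Be2} suggested that multiple solutions might occur for fairly general oscillating forces, and white noise is such a force. The noise selects a law on these solutions, but not a single one of them. From an arbitrary initial state, the conditional law of $X_t$ given $B$ is a point mass up to the first impact time $T$, and it is non-atomic on $\{t>T\}$. This follows from Theorem \ref{T2}, because $T$ is independent of $\theta_TB$.

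Several ideas used here come from other problems. Comparing a process with a slightly perturbed copy near their common zeros is the method of Tsirelson \cite{Ts} for Walsh's Brownian motion. Conditionally independent copies form the two-point motion of a Wiener solution in the sense of Le Jan and Raimond \cite{LJR}; they were studied on star graphs by Hajri and Arnaudon \cite{HA}. The closest result for a reflection problem seems to be that of Bass and Burdzy \cite{BB}, who proved pathwise non-uniqueness for certain obliquely reflected Brownian motions in a quadrant. Recent examples of equations with additive noise, a singular drift and no strong solution are given in \cite{HR,LZ}.

Two questions are left open. First, we have shown that the common zeros of two conditionally independent solutions carry no local time, but we do not know whether there are any after time $0$. Second, our estimates use the completely inelastic rule throughout. It would be natural to extend Theorem \ref{T2} to the partially elastic walls of \cite{Ja1,Ja2}.

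\end{document}
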